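\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\re}{\upharpoonright}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\inte}{\mathsf{int}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\kc}{\mathsf{kc}}
\newcommand{\weight}{\mathsf{w}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\RO}{\mathsf{RO}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CCC}{\mathbb{C}}
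\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\bbbb}{\mathfrak{b}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\dddd}{\mathfrak{d}}
\newcommand{\pppp}{\mathfrak{p}}
\newcommand{\uuuu}{\mathfrak{u}}

\begin{document}

\title[Realcompactness of countable algebras]{The realcompactness numbers of countable groups, fields, and algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a realcompact space $X$, let $\Exp(X)$ be the least infinite $\kappa$ for which $\RRR^\kappa$ contains a closed copy of $X$. Agostini, Medini and Zdomskyy proved that the values of $\Exp$ on countable crowded spaces are the cardinals in the interval $[\pppp,\cccc]$. We show that the whole interval is realized on every countable algebra that carries at least one crowded Tychonoff topology making its operations continuous. In particular, it is realized by complete topologies on every countably infinite abelian group, ring or field. This settles their questions on topological groups and homogeneous spaces. For extremally disconnected spaces, we show that the lower bound rises to $\max\{\uuuu,\dddd\}$, and that this bound is attained if $\uuuu<\aleph_\omega$.
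\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section_introduction}

Every topology in this article is Tychonoff. A non-empty space without isolated points is called \emph{crowded}. The \emph{realcompactness number} $\Exp(X)$ of a realcompact space $X$ is the least infinite cardinal $\kappa$ for which $X$ embeds in $\RRR^\kappa$ as a closed set. Hechler \cite{hechler} showed that $\Exp(\QQQ)=\dddd$. The main theorem of Agostini, Medini and Zdomskyy \cite{amz} says that $\kappa$ is the realcompactness number of a countable crowded space if and only if $\pppp\leq\kappa\leq\cccc$.

For $\kappa\geq\dddd$, they found examples that are topological groups. Their examples below $\dddd$ come from the Stone space of a specially designed boolean algebra, and they asked which values are attained by extremally disconnected spaces, by topological groups, and by homogeneous spaces \cite[Questions 9.1, 9.2 and 9.3]{amz}. We will show that groups attain all values, and that the group can be prescribed in advance. In fact, so can any algebraic structure.

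By a \emph{countable algebra} we mean a countable set $X$ with countably many \emph{operations}, each of which is a partial function from some finite power $X^k$ to $X$. A topology on $X$ is \emph{compatible} if every operation is continuous and has open domain. (Partial operations are allowed in order to cover inversion in a field.) We call $X$ \emph{topologizable} if it has a crowded compatible topology. This obviously necessary condition is the only hypothesis of our main result.

\begin{theorem}\label{theorem_main}
Let $X$ be a topologizable countable algebra. For every cardinal $\kappa$, the conditions below are equivalent:
\begin{itemize}
\item Some crowded compatible topology $\tau$ satisfies $\Exp(X,\tau)=\kappa$,
\item Some crowded compatible topology $\tau$ of weight $\kappa$ satisfies $\Exp(X,\tau)=\kappa$,
\item $\pppp\leq\kappa\leq\cccc$.
\end{itemize}
\end{theorem}
\begin{proof}
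Combine Theorem \ref{theorem_amz}(b) with Corollary \ref{corollary_examples}.
\end{proof}

The main theorem of \cite{amz} is the case in which there are no operations. We take the bounds $\pppp$ and $\cccc$ from that article, but our construction does not use its examples.

Topologizability is a classical subject (see \cite{taimanov} for general algebras). It holds for all countably infinite abelian groups \cite{kertesz_szele}, rings \cite{arnautov} and fields \cite{kiltinen}, although not for all countably infinite groups \cite{olshanskii}. Together with Theorem \ref{theorem_complete}, this gives a full answer to \cite[Questions 9.2 and 9.3]{amz}.

\begin{corollary}\label{corollary_main}
Let $\pppp\leq\kappa\leq\cccc$. Every countably infinite abelian group, ring or field has a complete non-discrete group, ring or field topology (respectively) whose weight and realcompactness number both equal $\kappa$. The same holds for every topologizable countable group.
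\end{corollary}

Extremally disconnected spaces behave differently. Below, $\uuuu$ is the ultrafilter number, and $\uuuu(\CCC)$ is the least size of a base for an ultrafilter on the Cohen algebra, as studied in \cite{bp} and \cite{bhp}.

\begin{theorem}\label{theorem_main_ed}
If $X$ is a countable crowded extremally disconnected space then $\Exp(X)\geq\max\{\uuuu,\dddd\}$. There is a homogeneous space $X$ of this kind with $\Exp(X)=\kappa$ in each of the following cases:
\begin{itemize}
\item $\kappa=\max\{\uuuu,\dddd\}$, and either $\uuuu<\aleph_\omega$ or $\uuuu<\dddd$,
\item $\uuuu(\CCC)\leq\kappa\leq\cccc$ and $\kappa<\aleph_\omega$,
\item $\kappa=\cccc$.
\end{itemize}
\end{theorem}
\begin{proof}
See Theorems \ref{theorem_ed_lower}, \ref{theorem_ed_least} and \ref{theorem_ed_large}.
\end{proof}

Thus the main theorem of \cite{amz} fails for extremally disconnected spaces whenever $\pppp<\max\{\uuuu,\dddd\}$. If $\cccc\leq\aleph_2$, the values attained by these spaces are exactly those between $\max\{\uuuu,\dddd\}$ and $\cccc$. In general, our answer to \cite[Question 9.1]{amz} is only partial (see Section \ref{section_questions}).

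Sections \ref{section_filters}, \ref{section_supports} and \ref{section_examples} contain the proof of Theorem \ref{theorem_main}. The idea is to give every point of $X$ a finite support in $\omega$ that the operations can move by at most one step, then to refine the topology using a filter that is insensitive to such moves. Section \ref{section_complete} deals with completeness. In Section \ref{section_refining}, we show that every crowded compatible topology of weight $\mu$ can be refined to one with realcompactness number at most $\max\{\mu,\pppp\}$. Theorem \ref{theorem_main_ed} is proved in Section \ref{section_ed}.

\section{Preliminaries and terminology}\label{section_preliminaries}

We follow \cite{engelking} for topology, and \cite{blass} for the cardinals $\pppp$, $\bbbb$, $\dddd$ and $\uuuu$. We write $\weight(X)$ for the weight of $X$, taken to be at least $\omega$, and $\kc(X)$ for the least number of compact sets needed to cover $X$. The algebra of regular open subsets of $X$ is $\RO(X)$, and $\CCC=\RO(2^\omega)$. A space is \emph{extremally disconnected} if disjoint open sets have disjoint closures. We will freely use the fact that countable spaces are zero-dimensional, and Sierpi\'nski's theorem that every countable crowded metrizable space is homeomorphic to $\QQQ$.

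A natural number is identified with the set of its predecessors. A proper filter $\FF$ on a countably infinite set is \emph{free} if it contains the cofinite sets, and $\chi(\FF)$ is the least size of a base for $\FF$. A \emph{pseudointersection} of $\FF$ is an infinite set $P$ such that $P\setminus F$ is finite for all $F\in\FF$. So $\pppp$ is the least value of $\chi(\FF)$ for a free filter $\FF$ with no pseudointersection.

The next theorem collects what we need from \cite{amz}, namely Proposition 2.1, Theorem 3.2 and Corollaries 3.3, 4.3 and 8.3 of that article.

\begin{theorem}\label{theorem_amz}
Let $X$ be a countable space.
\begin{enumerate}
\item[(a)] $\Exp(X)=\max\{\weight(X),\kc(Z\setminus X)\}$ for every compactification $Z$ of $X$.
\item[(b)] If $X$ is crowded then $\pppp\leq\Exp(X)\leq\cccc$.
\item[(c)] \textup{(Hechler)} $\Exp(\QQQ)=\dddd$.
\end{enumerate}
\end{theorem}

A routine closing-off argument will allow us to start from a metrizable topology.

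\begin{lemma}\label{lemma_metrizable}
Every crowded compatible topology $\tau$ on a countable algebra $X$ contains a metrizable crowded compatible topology.
\end{lemma}
\begin{proof}
Choose countable boolean algebras $\CC_0\subseteq\CC_1\subseteq\cdots$ of $\tau$-clopen subsets of $X$ as follows. Let $\CC_0$ separate points. Given $\CC_n$, make sure that for every operation $f$, every $C\in\CC_n$ and every $\bar x\in f^{-1}[C]$ there are $C_1,\ldots,C_k\in\CC_{n+1}$ with $\bar x\in C_1\times\cdots\times C_k\subseteq f^{-1}[C]$. Then $\bigcup_n\CC_n$ is a countable clopen base for a compatible topology. This topology is metrizable, and it is crowded because it is contained in $\tau$.
\end{proof}

\begin{lemma}\label{lemma_finer}
If $\tau\subseteq\sigma$ are topologies on a countable set $X$ then
$$
\Exp(X,\sigma)\leq\max\{\Exp(X,\tau),\weight(X,\sigma)\}.
$$
In particular, $\Exp(Y)=\weight(Y)$ for every countable crowded space $Y$ with $\weight(Y)\geq\dddd$.
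\end{lemma}
\begin{proof}
Let $\lambda$ denote the right-hand side. Take a compactification $Z$ of $(X,\tau)$, and a compactification $Z'$ of $(X,\sigma)$ of weight at most $\lambda$. The subspace $\Delta=\{(x,x):x\in X\}$ of $Z\times Z'$ is homeomorphic to $(X,\sigma)$. Its complement
$$
\big((Z\setminus X)\times Z'\big)\cup\bigcup_{x\in X}\big(\{x\}\times(Z'\setminus\{x\})\big)
$$
is a union of at most $\lambda$ compact sets by Theorem \ref{theorem_amz}(a). Hence so is $\cl(\Delta)\setminus\Delta$, and the same theorem yields the inequality. For the last statement, apply Lemma \ref{lemma_metrizable} with no operations, then Theorem \ref{theorem_amz}(c).
\end{proof}

\section{Shift-invariant filters}\label{section_filters}

Here we produce the filters on which the construction is based. For $F\subseteq\omega$, set
$$
F^\circ=\{n\geq 1:\{n-1,n,n+1\}\subseteq F\}.
$$
A filter $\FF$ on $\omega$ is \emph{shift-invariant} if it is free and $F^\circ\in\FF$ for every $F\in\FF$.

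Let $I=(I_k:k\in\omega)$ be a partition of $\omega$ into non-empty finite intervals whose lengths tend to infinity, and let $\GG$ be a free filter on $\omega$. We denote by $\GG_I$ the filter with base consisting of the sets
$$
F(G,r)=\{n:\{n-r,\ldots,n+r\}\subseteq I_k\text{ for some }k\in G\},
$$
where $G\in\GG$ and $r\in\omega$.

\begin{lemma}\label{lemma_thicken}
The filter $\GG_I$ is shift-invariant, and $\chi(\GG_I)=\chi(\GG)$. If $\GG$ has no pseudointersection then neither does $\GG_I$.
\end{lemma}
\begin{proof}
Clearly $\GG_I$ is free and $\chi(\GG_I)\leq\chi(\GG)$. Shift-invariance follows from the inclusion $F(G,r+1)\subseteq F(G,r)^\circ$. Let $\pi:\omega\longrightarrow\omega$ take the value $k$ on $I_k$. Then $\pi$ is finite-to-one, $\pi^{-1}[G]=F(G,0)$, and $\pi[F(G,r)]$ is a cofinite subset of $G$. So $\pi$ sends bases for $\GG_I$ to bases for $\GG$, and pseudointersections of $\GG_I$ to pseudointersections of $\GG$.
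\end{proof}

The product trick in the next proof is due to Nyikos (see \cite[Proposition 2.2]{amz}).

\begin{lemma}\label{lemma_filter}
If $\pppp\leq\kappa\leq\cccc$ then there is a shift-invariant filter $\FF$ with no pseudointersection such that $\chi(\FF)=\kappa$.
\end{lemma}
\begin{proof}
Let $\Aa$ be the filter on $\omega$ generated by the cofinite sets and an independent family of size $\kappa$. Each element of $\Aa$ is contained in only finitely many members of that family, so $\chi(\Aa)=\kappa$. Let $\CC$ be a free filter on $\omega$ with no pseudointersection and $\chi(\CC)=\pppp$. Set $\Omega=\{(m,n)\in\omega\times\omega:m\leq n\}$. The sets $(A\times C)\cap\Omega$ for $A\in\Aa$ and $C\in\CC$ form a base for a free filter $\GG$ on $\Omega$ with $\chi(\GG)\leq\kappa$.

The first projection maps $(A\times C)\cap\Omega$ onto $A$, hence $\chi(\GG)\geq\kappa$. The second projection is finite-to-one on $\Omega$, so it would map a pseudointersection of $\GG$ to one of $\CC$. Now identify $\Omega$ with $\omega$ and apply Lemma \ref{lemma_thicken}.
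\end{proof}

\section{Supports}\label{section_supports}

The model for our construction is the boolean group $[\omega]^{<\omega}$, topologized by the subgroups $[F]^{<\omega}$ for $F$ in a filter (see \cite{louveau}). The purpose of this section is to find enough of this structure in an arbitrary algebra. The idea of coding the points of a countable group by finite sets is familiar from Zelenyuk's local homomorphisms \cite{zelenyuk}. What we need is a coding that satisfies Lemma \ref{lemma_key}.

Fix a countable algebra $X$ with a metrizable crowded compatible topology $\tau_0$. By Sierpi\'nski's theorem, we may regard $(X,\tau_0)$ as a dense subspace of $2^\omega$. Write $X=\{q_n:n\in\omega\}$. List the operations as $f_j$ for $j\in\omega$, adding the identity if there are none, and let $k_j$ be the arity of $f_j$. Functions defined on $2^\omega$ act on tuples coordinatewise.

\begin{lemma}\label{lemma_levels}
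There are natural numbers $\ell_0<\ell_1<\cdots$ and finite subsets $A_0\subseteq A_1\subseteq\cdots$ of $X$ with union $X$ that satisfy the following conditions for every $n$:
\begin{enumerate}
\item For each $z\in 2^\omega$ there is a unique $\rho_n(z)\in A_n$ with $\rho_n(z)\re\ell_n=z\re\ell_n$,
\item If $j\leq n$ and $\bar a\in A_n^{k_j}\cap\dom(f_j)$ then $f_j(\bar a)\in A_{n+1}$,
\item If $j\leq n$, $\bar a\in A_n^{k_j}\cap\dom(f_j)$, $\bar y\in\dom(f_j)$ and $\rho_{n+1}(\bar y)=\bar a$, then $\rho_n(f_j(\bar y))=\rho_n(f_j(\bar a))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $\ell_0=0$ and $A_0=\{q_0\}$. Given $\ell_n$ and $A_n$, there are finitely many pairs $(j,\bar a)$ as in $(2)$. Let $B$ consist of $A_n$, the point $q_n$, and the values $f_j(\bar a)$ for these pairs. Choose $\ell_{n+1}>\ell_n$ so large that the elements of $B$ have distinct restrictions to $\ell_{n+1}$. By continuity, we can also require that $f_j(\bar y)\re\ell_n=f_j(\bar a)\re\ell_n$ for each of these pairs and each $\bar y\in\dom(f_j)$ whose entries agree with those of $\bar a$ below $\ell_{n+1}$. Since $X$ is dense, $B$ can be enlarged to a set $A_{n+1}\subseteq X$ that contains exactly one extension of each binary sequence of length $\ell_{n+1}$.
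\end{proof}

Each $\rho_n$ is a locally constant retraction of $2^\omega$ onto $A_n$. Moreover, $\rho_m\circ\rho_n=\rho_m$ for $m\leq n$, and $\rho_n(z)$ converges to $z$. Define the \emph{support} of $z\in 2^\omega$ by
$$
\supp(z)=\{n\in\omega:\rho_{n+1}(z)\neq\rho_n(z)\}.
$$
Then $\supp:2^\omega\longrightarrow\mathcal{P}(\omega)$ is continuous, where $\mathcal{P}(\omega)$ has the Cantor set topology.

\begin{lemma}\label{lemma_support}
Let $z\in 2^\omega$ and $n\in\omega$.
\begin{enumerate}
\item[(a)] $\supp(\rho_n(z))=\supp(z)\cap n$.
\item[(b)] $\supp(z)\subseteq n$ iff $z\in A_n$. Hence $\supp(z)$ is finite iff $z\in X$.
\item[(c)] For every $x\in A_n$ there is $y\in X$ with $\rho_n(y)=x$ and $\supp(y)=\supp(x)\cup\{n\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The point $\rho_m(\rho_n(z))$ equals $\rho_m(z)$ if $m\leq n$, and $\rho_n(z)$ if $m\geq n$. This gives (a) and the right-to-left implication in (b). If $\supp(z)\subseteq n$ then $\rho_m(z)=\rho_n(z)$ for all $m\geq n$, so $z=\rho_n(z)\in A_n$. For (c), use $\ell_{n+1}>\ell_n$ to pick $y\in A_{n+1}\setminus\{x\}$ with $y\re\ell_n=x\re\ell_n$.
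\end{proof}

\begin{lemma}\label{lemma_key}
Let $j<n$, and assume that both $\bar y=(y_1,\ldots,y_{k_j})$ and $\rho_{n-1}(\bar y)$ belong to $\dom(f_j)$. If $n\in\supp(f_j(\bar y))$ then some $\supp(y_i)$ meets $\{n-1,n,n+1\}$.
\end{lemma}
\begin{proof}
Assume that no $\supp(y_i)$ meets this set, and let $\bar a=\rho_{n-1}(\bar y)$. Then $\rho_{n+2}(\bar y)=\bar a$. Condition $(2)$ at level $n-1$ gives $f_j(\bar a)\in A_n$, so condition $(3)$ at level $n+1$ gives
$$
\rho_{n+1}(f_j(\bar y))=\rho_{n+1}(f_j(\bar a))=f_j(\bar a).
$$
Applying $\rho_n$, we see that $\rho_n(f_j(\bar y))=f_j(\bar a)$ as well. Hence $n\notin\supp(f_j(\bar y))$.
\end{proof}

\section{A compatible topology with realcompactness number $\kappa$}\label{section_examples}

We now combine the two previous sections, keeping their notation. Give $[\omega]^{<\omega}$ the discrete topology. For $F\subseteq\omega$, define $s_F:X\longrightarrow[\omega]^{<\omega}$ by $s_F(x)=\supp(x)\setminus F$. Given a free filter $\FF$ on $\omega$, let $\tau_\FF$ be the coarsest topology on $X$ that contains $\tau_0$ and makes $s_F$ continuous for every $F\in\FF$.

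If $F\subseteq F'$ then $s_{F'}$ factors through $s_F$, so it is enough to let $F$ range over a base for $\FF$. Furthermore, if $\rho_m(y)=x$, then Lemma \ref{lemma_support}(a) shows that $s_F(y)=s_F(x)$ iff $\supp(y)\subseteq m\cup F$. Therefore the sets
$$
N(x,m,F)=\{y\in X:\rho_m(y)=x\text{ and }\supp(y)\subseteq m\cup F\},
$$
where $F\in\FF$ and $m$ is such that $x\in A_m$, form a clopen local base for $\tau_\FF$ at $x$. These sets decrease as $m$ increases.

\begin{theorem}\label{theorem_construction}
Let $\FF$ be a shift-invariant filter with no pseudointersection. Then $\tau_\FF$ is crowded and compatible, and
$$
\Exp(X,\tau_\FF)=\weight(X,\tau_\FF)=\chi(\FF).
$$
\end{theorem}
\begin{proof}
Since the weight never exceeds the realcompactness number, it suffices to establish three claims.

\noindent\textbf{Claim 1.} $\tau_\FF$ is crowded and $\weight(X,\tau_\FF)\geq\chi(\FF)$.

\noindent\textit{Proof.} Fix $x\in X$, and $m_0$ such that $x\in A_{m_0}$. For $n\geq m_0$, let $y_n$ be given by Lemma \ref{lemma_support}(c). Then $y_n\neq x$, and
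$$
\{n\geq m_0:y_n\in N(x,m,F)\}=F\setminus m
$$
for all $m\geq m_0$ and $F\in\FF$. So $x$ is not isolated. Moreover, as $V$ ranges over any local base at $x$, the sets $\{n\geq m_0:y_n\in V\}$ form a base for $\FF$. $\blacksquare$

\noindent\textbf{Claim 2.} $\Exp(X,\tau_\FF)\leq\chi(\FF)$.

\noindent\textit{Proof.} Let $\BB$ be a base for $\FF$ of size $\chi(\FF)$. The map $x\mapsto(x,(s_F(x))_{F\in\BB})$ embeds $(X,\tau_\FF)$ in $2^\omega\times([\omega]^{<\omega})^\BB$, which in turn embeds in $\RRR^{\chi(\FF)}$ as a closed set. Its range is contained in
$$
C=\{(z,(a_F)_{F\in\BB}):\supp(z)\setminus F=a_F\text{ for all }F\in\BB\},
$$
and $C$ is closed because $\supp$ is continuous. If $(z,(a_F)_{F\in\BB})\in C$ then $\supp(z)\setminus F$ is finite for all $F\in\BB$. As $\FF$ has no pseudointersection, $\supp(z)$ is finite, so $z\in X$ by Lemma \ref{lemma_support}(b). Thus the range is exactly $C$. $\blacksquare$

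\noindent\textbf{Claim 3.} $\tau_\FF$ is compatible.

\noindent\textit{Proof.} Fix $j\in\omega$, $\bar x\in\dom(f_j)$ and $F\in\FF$, and set $v=f_j(\bar x)$. Consider any $m\geq j$ so large that $A_m$ contains $v$ and all entries of $\bar x$, and that every $\bar y\in X^{k_j}$ with $\rho_m(\bar y)=\bar x$ lies in $\dom(f_j)$. It is enough to find a neighborhood of $\bar x$ contained in $f_j^{-1}[N(v,m+1,F)]$.

Since $f_j$ is $\tau_0$-continuous, there is $m'\geq m$ such that $\rho_{m+1}(f_j(\bar y))=v$ whenever $\bar y\in X^{k_j}$ and $\rho_{m'}(\bar y)=\bar x$. Suppose that $y_i\in N(x_i,m',F^\circ)$ for each $i$. It remains to check that every $n\in\supp(f_j(\bar y))$ with $n>m$ belongs to $F$.

We have $\rho_m(\rho_{n-1}(\bar y))=\bar x$, hence $\rho_{n-1}(\bar y)\in\dom(f_j)$. By Lemma \ref{lemma_key}, there are $i$ and $n'\in\supp(y_i)$ with $|n-n'|\leq 1$. Since $n'\geq m$ and $y_i\in N(x_i,m,F^\circ)$, we get $n'\in F^\circ$. Therefore $n\in F$. $\blacksquare$
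\end{proof}

\begin{corollary}\label{corollary_examples}
Let $X$ be a topologizable countable algebra, and let $\pppp\leq\kappa\leq\cccc$. Then $X$ has a crowded compatible topology $\tau$ with $\Exp(X,\tau)=\weight(X,\tau)=\kappa$. Moreover, $\tau$ can be chosen to contain any given metrizable crowded compatible topology.
\end{corollary}
\begin{proof}
If $\tau_0$ is not given, obtain it from Lemma \ref{lemma_metrizable}. Then apply Theorem \ref{theorem_construction} to the filter given by Lemma \ref{lemma_filter}.
\end{proof}

\section{Complete groups}\label{section_complete}

In this section we show that, in the presence of a group structure, the topologies constructed above are automatically complete. This will finish the proof of Corollary \ref{corollary_main}. A filter on a topological group is \emph{Cauchy} if it contains a left translate of each neighborhood of the identity. The group is \emph{complete} if all Cauchy filters (equivalently, all Cauchy ultrafilters) converge. For rings and fields, this refers to the additive group. Complete topologies on countable groups were obtained by Protasov and Zelenyuk with the method of $T$-sequences (see \cite{protasov_zelenyuk}). The new point here is the control over the weight.

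\begin{theorem}\label{theorem_complete}
In the situation of Theorem \ref{theorem_construction}, assume that $X$ is a group whose multiplication and inversion are among the operations. Then $(X,\tau_\FF)$ is complete.
\end{theorem}
\begin{proof}
Let $f_j$ be the multiplication, and fix $m_0\geq j$ such that the identity $e$ belongs to $A_{m_0}$. Let $\UU$ be a Cauchy ultrafilter, and let $z$ be its limit in $2^\omega$.

Given $F\in\FF$, set $V=N(e,m_0,F^\circ)$. Choose $x\in X$ with $xV\in\UU$, and $m\geq m_0$ with $x\in A_m$. For $v\in V$ we have $\supp(x)\cup\supp(v)\subseteq m\cup F^\circ$, so $\supp(xv)\subseteq(m+1)\cup F$ by Lemma \ref{lemma_key}. Setting $m_F=m+1$, we conclude that
$$
\{y\in X:\supp(y)\subseteq m_F\cup F\}\in\UU.
$$
By continuity, $\supp(z)\subseteq m_F\cup F$ for every $F\in\FF$. Hence $\supp(z)$ is finite and $z\in X$. For all large $m$ we also have $\{y\in X:\rho_m(y)=z\}\in\UU$. It follows that, for each $F\in\FF$, the set $N(z,m,F)$ belongs to $\UU$ for all large $m$. So $\UU$ converges to $z$ in $\tau_\FF$.
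\end{proof}

For example, the usual topology of the field $\QQQ$ can be refined to a complete non-discrete field topology under which $\QQQ$ embeds in $\RRR^\pppp$ as a closed set. We also obtain a characterization in which realcompactness is not mentioned.

\begin{corollary}
A topologizable countable group has a complete non-discrete group topology of weight $\kappa$ if and only if $\pppp\leq\kappa\leq\cccc$.
\end{corollary}
\begin{proof}
Existence has been proved above. Conversely, let $G$ be a countable complete non-discrete group of weight $\kappa$. Fix a compactification $Z$ of $G$ and a local base $\BB$ at the identity with $|\BB|\leq\kappa$. For $V\in\BB$, let $O_V\supseteq G$ be the union of all open subsets of $Z$ whose trace on $G$ is contained in a left translate of $V$. If $z\in\bigcap_{V\in\BB}O_V$, then the neighborhoods of $z$ trace a Cauchy filter on $G$, whose limit in $G$ must be $z$. So $G=\bigcap_{V\in\BB}O_V$ and $\kc(Z\setminus G)\leq\kappa$. Theorem \ref{theorem_amz} now gives $\pppp\leq\Exp(G)=\kappa\leq\cccc$.
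\end{proof}

\section{Refining an arbitrary topology}\label{section_refining}

Corollary \ref{corollary_examples} produces refinements of metrizable topologies. By choosing the filter more carefully, we can handle a starting topology of any weight.

\begin{theorem}\label{theorem_refining}
Let $\tau$ be a crowded compatible topology of weight $\mu$ on a countable algebra $X$. Then there is a crowded compatible topology $\sigma\supseteq\tau$ with $\Exp(X,\sigma)\leq\max\{\mu,\pppp\}$.
\end{theorem}
\begin{proof}
If $\mu\geq\dddd$ then $\sigma=\tau$ works by Lemma \ref{lemma_finer}, so assume that $\mu<\dddd$. Take $\tau_0\subseteq\tau$ as in Lemma \ref{lemma_metrizable}, and apply Section \ref{section_supports} to $\tau_0$. Fix a base $\BB$ for $\tau$ of size $\mu$. Since $\tau$ is crowded, whenever $x\in U\in\BB$ we can pick a strictly increasing $g_{x,U}\in\omega^\omega$ such that for every $n$
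\begin{equation}\tag{$*$}
\text{there is }y\in (U\setminus\{x\})\cap A_{g_{x,U}(n)}\text{ with }\rho_n(y)=\rho_n(x).
\end{equation}
Let $\HH$ be the set of these functions, and write $g'(n)=g(2n)+n$ for $g\in\HH$.

As $\mu<\dddd$, there is an increasing $h\in\omega^\omega$ with $h(n)>2n$ for all $n$ such that each $g\in\HH$ satisfies $g'(g'(n))<h(n)$ for infinitely many $n$. If $\mu<\bbbb$, we require this for all but finitely many $n$. Set $i_0=0$, $i_{k+1}=h(i_k)$ and $I_k=[i_k,i_{k+1})$, so that $|I_k|>i_k$. For $g\in\HH$, define
$$
T_g=\{k\in\omega:[n,g'(n)]\subseteq I_k\text{ for some }n\}.
$$
Suppose that $n\in I_k$ and $g'(g'(n))<h(n)$. If $g'(n)<i_{k+1}$ then $k\in T_g$. Otherwise $g'(i_{k+1})\leq g'(g'(n))<h(n)\leq i_{k+2}$, so $k+1\in T_g$. Hence $T_g$ is infinite. If $\mu<\bbbb$, then taking $n=i_k$ shows that $T_g$ is cofinite.

\noindent\textbf{Claim.} There is a free filter $\GG$ with no pseudointersection and $\chi(\GG)\leq\max\{\mu,\pppp\}$ such that $G\cap T_g$ is infinite for all $G\in\GG$ and $g\in\HH$.

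\noindent\textit{Proof.} If $\mu<\bbbb$, any filter witnessing the definition of $\pppp$ will do. Otherwise, fix an unbounded family $\EE$ of at most $\mu$ increasing functions that is closed under pointwise maxima. Since $\mu<\dddd$, there is an increasing $u\in\omega^\omega$ such that for all $e\in\EE$ and $g\in\HH$ we have $e(\min(T_g\setminus k))<u(k)$ for infinitely many $k$. Then $G_e=\{k:e(k)<u(k)\}$ has infinite intersection with each $T_g$. Also, $G_e\cap G_{e'}=G_{\max\{e,e'\}}$. Let $\GG$ be generated by the sets $G_e$ and the cofinite sets. If $P$ were a pseudointersection of $\GG$, then $k\mapsto u(\min(P\setminus k))$ would eventually dominate every element of $\EE$. $\blacksquare$

Set $\FF=\GG_I$, and let $\sigma$ be the topology generated by $\tau\cup\tau_\FF$. Being the supremum of two compatible topologies, $\sigma$ is compatible. Lemma \ref{lemma_thicken}, Theorem \ref{theorem_construction} and Lemma \ref{lemma_finer} give $\Exp(X,\sigma)\leq\max\{\mu,\pppp\}$.

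To see that $\sigma$ is crowded, consider a basic neighborhood $U\cap N(x,m,F(G,r))$ of $x$, where $U\in\BB$, and set $g=g_{x,U}$. Pick $k\in G\cap T_g$ with $i_k\geq\max\{m,r\}$, and $n$ such that $[n,g(2n)+n]\subseteq I_k$. Then $[2n,g(2n)]\subseteq F(G,r)$. Let $y$ be given by $(*)$ at $2n$. We have $\rho_{2n}(y)=x$, and $\supp(y)\subseteq\supp(x)\cup[2n,g(2n)]$ by Lemma \ref{lemma_support}. So $y$ is a point of the neighborhood other than $x$.
\end{proof}

\section{Extremally disconnected spaces}\label{section_ed}

We turn to Theorem \ref{theorem_main_ed}, beginning with the lower bound. Both ingredients of its proof are familiar. The first is the ultrafilter induced on a partition (compare \cite{bp} and \cite{bhp}), and the second is the argument that countable spaces of character less than $\dddd$ have countable fan tightness.

\begin{theorem}\label{theorem_ed_lower}
If $X$ is a countable crowded extremally disconnected space then $\Exp(X)=\weight(X)\geq\max\{\uuuu,\dddd\}$.
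\end{theorem}
\begin{proof}
Fix $x\in X$ and a local base $\BB$ at $x$ consisting of open sets. By Lemma \ref{lemma_finer}, it suffices to show that $|\BB|\geq\max\{\uuuu,\dddd\}$. Partition $X\setminus\{x\}$ into non-empty clopen subsets $V_n$ of $X$ for $n\in\omega$. The sets $T_U=\{n:U\cap V_n\neq\varnothing\}$ for $U\in\BB$ form a base for a free filter. Given $A\subseteq\omega$, the point $x$ cannot be in the closure of both $\bigcup_{n\in A}V_n$ and $\bigcup_{n\notin A}V_n$. So this filter is an ultrafilter, and $|\BB|\geq\uuuu$.

Now suppose that $|\BB|<\dddd$.

\noindent\textbf{Claim.} If $Y$ is dense in $X$, there are finite sets $D_n\subseteq Y\cap V_n$ with $x\in\cl(\bigcup_nD_n)$.

\noindent\textit{Proof.} Write $Y=\{y_k:k\in\omega\}$. For $U\in\BB$ and $n\in\omega$, choose $g_U(n)$ so that $y_{g_U(n)}\in U\cap V_{\min(T_U\setminus n)}$. There is an increasing $g\in\omega^\omega$ such that each $U\in\BB$ satisfies $g_U(n)<g(n)$ for some $n$. Set $D_m=V_m\cap\{y_k:k<g(m)\}$. For $U$ and $n$ as above, $y_{g_U(n)}\in U\cap D_{\min(T_U\setminus n)}$. $\blacksquare$

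Apply the claim to $Y=X$ to get sets $D_n$. Since $X$ is crowded, $X\setminus\bigcup_nD_n$ is dense, and applying the claim to it gives sets $E_n$. Choose clopen sets $W_n$ with $D_n\subseteq W_n\subseteq V_n\setminus E_n$. Then $\bigcup_nW_n$ and $\bigcup_n(V_n\setminus W_n)$ are disjoint open sets whose closures both contain $x$, which is impossible.
\end{proof}

In the next two proofs we use the standard fact that, for infinite $\kappa<\aleph_\omega$, some family of $\kappa$ countable subsets of $\kappa$ is cofinal under inclusion.

\begin{theorem}\label{theorem_ed_least}
Assume that $\uuuu<\aleph_\omega$ or $\uuuu<\dddd$. Then there is a homogeneous countable crowded extremally disconnected space $X$ with $\Exp(X)=\max\{\uuuu,\dddd\}$.
\end{theorem}
\begin{proof}
Fix a free ultrafilter $\UU$ on $\omega$ with a base $\BB$ of size $\uuuu$. Let $X=\omega^{<\omega}$, where $O$ is open iff $\{n:s^\frown n\in O\}\in\UU$ for all $s\in O$. This well-known space is zero-dimensional, crowded, homogeneous and extremally disconnected (see \cite{vaughan}). By Theorem \ref{theorem_ed_lower}, we only need to bound its weight. A base is given by the sets
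$$
O(s,B)=\{t\supseteq s:t(i)\in B(t\re i)\text{ whenever }|s|\leq i<|t|\},
$$
where $s\in X$ and $B:X\longrightarrow\UU$.

There is a family $\DD$ of at most $\uuuu$ decreasing sequences in $\UU$ with the following property: for each countable $\Aa\subseteq\UU$ there is $(C_n)_n\in\DD$ such that every member of $\Aa$ contains some $C_n$. Indeed, if $\uuuu<\aleph_\omega$, enumerate each member of a cofinal family of $\uuuu$ countable subsets of $\BB$, and take intersections of initial segments. If $\uuuu<\dddd$, then $\UU$ is a P-point by \cite{ketonen}, so the sequences $(C\setminus n)_n$ for $C\in\BB$ will do.

Fix a family $\HH\subseteq\omega^X$ of size $\dddd$ that is cofinal in the pointwise order. For every $B:X\longrightarrow\UU$ there are $(C_n)_n\in\DD$ and $g\in\HH$ such that $C_{g(t)}\subseteq B(t)$ for all $t$. So the functions $t\mapsto C_{g(t)}$ suffice to produce a base, and $\weight(X)\leq\max\{\uuuu,\dddd\}$.
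\end{proof}

To reach larger values, we will transfer an ultrafilter from $\CCC$ to $\RO(2^\kappa)$ with the help of the following result from \cite{koszmider}.

\begin{theorem}[Koszmider]\label{theorem_koszmider}
Let $\kappa<\aleph_\omega$. There are finite-to-one functions $e_S:S\longrightarrow\omega$ for $S\in[\kappa]^\omega$ such that $e_S$ and $e_T$ agree at all but finitely many points of $S$ whenever $S\subseteq T$.
\end{theorem}

\begin{lemma}\label{lemma_transfer}
If $\uuuu(\CCC)\leq\kappa\leq\cccc$ and $\kappa<\aleph_\omega$, then some ultrafilter on $\RO(2^\kappa)$ has a base of size at most $\kappa$.
\end{lemma}
\begin{proof}
Since $\kappa\leq\cccc$, there is a countable dense subgroup $D$ of $2^\kappa$. Set $P=D^\omega$, where $D$ is given the discrete topology, and set $P_m=\{c\in P:c(n)=0\text{ for all }n<m\}$.

Take an ultrafilter on $\CCC$ with a base of size at most $\kappa$. It contains all clopen neighborhoods of some $z\in 2^\omega$. Removing from $2^\omega$ a countable dense set that misses $z$ leaves a dense copy of $\omega^\omega$. We can identify this copy with $P$ so that $z$ becomes the zero sequence. Taking traces, we get an ultrafilter $\WW$ on $\RO(P)$ that contains every $P_m$ and has a base $\BB$ of size at most $\kappa$.

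Let $e_S$ be as in Theorem \ref{theorem_koszmider}. For $S\in[\kappa]^\omega$, define $\Phi_S:P\longrightarrow 2^S$ by
$$
\Phi_S(c)(\beta)=c(e_S(\beta))(\beta).
$$
This is the product over $n\in\omega$ of the restriction maps $D\longrightarrow 2^{e_S^{-1}(n)}$. These are maps between discrete spaces, and they are onto because $D$ is dense and $e_S^{-1}(n)$ is finite. So $\Phi_S$ is continuous and open, and taking preimages gives a boolean homomorphism $\RO(2^S)\longrightarrow\RO(P)$. Therefore
$$
\VV_S=\{O\in\RO(2^S):\Phi_S^{-1}[O]\in\WW\}
$$
is an ultrafilter. The sets $\inte(\cl(\Phi_S[W]))$ for $W\in\BB$ belong to $\VV_S$, since $\Phi_S[W]$ is open. They form a base for $\VV_S$, since $W\subseteq\Phi_S^{-1}[O]$ implies $\inte(\cl(\Phi_S[W]))\subseteq O$.

Let $S\subseteq T$. Choose $m$ above all the values of $e_S$ and $e_T$ at the finitely many points of $S$ where they differ. Then $\Phi_T(c)\re S=\Phi_S(c)$ for all $c\in P_m$. As $P_m\in\WW$, a set $O\in\RO(2^S)$ belongs to $\VV_S$ iff $O\times 2^{T\setminus S}\in\VV_T$.

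By the countable chain condition, every regular open subset of $2^\kappa$ has the form $O\times 2^{\kappa\setminus S}$ with $S\in[\kappa]^\omega$ and $O\in\RO(2^S)$. It follows that
$$
\VV=\{O\times 2^{\kappa\setminus S}:S\in[\kappa]^\omega\text{ and }O\in\VV_S\}
$$
is an ultrafilter on $\RO(2^\kappa)$. To get a base of size at most $\kappa$, let $S$ range over a cofinal family of size $\kappa$, and $O$ over the above base for $\VV_S$.
\end{proof}

\begin{theorem}\label{theorem_ed_large}
Assume that $\kappa=\cccc$, or that $\uuuu(\CCC)\leq\kappa\leq\cccc$ and $\kappa<\aleph_\omega$. Then there is a homogeneous countable crowded extremally disconnected space $X$ with $\Exp(X)=\kappa$.
\end{theorem}
\begin{proof}
Fix an ultrafilter $\VV$ on $\RO(2^\kappa)$ with a base of size at most $\kappa$. If $\kappa=\cccc$, any ultrafilter works because $|\RO(2^\cccc)|=\cccc$. Otherwise, use Lemma \ref{lemma_transfer}. There is $z\in 2^\kappa$ such that $\{y:y(\beta)=z(\beta)\}\in\VV$ for all $\beta\in\kappa$. A non-empty open set is contained in only finitely many of these sets, so $\VV$ has no base of size less than $\kappa$.

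The Stone space $Z$ of $\RO(2^\kappa)$ is crowded and extremally disconnected. A countable dense subgroup $D$ of $2^\kappa$ acts on $\RO(2^\kappa)$ by translations, hence on $Z$ by homeomorphisms. Let $X$ be the orbit of $\VV$, which is countable and homogeneous. Given a non-empty $O\in\RO(2^\kappa)$, there is $d\in D$ with $d+z\in O$, and then $O\in d+\VV$. So $X$ is dense in $Z$. It follows that $X$ is crowded and extremally disconnected, and that its points have the same character in $X$ as in $Z$, namely $\kappa$. Hence $\weight(X)=\kappa$, and $\Exp(X)=\kappa$ by Theorem \ref{theorem_ed_lower}.
\end{proof}

\section{Open questions}\label{section_questions}

What is left of \cite[Question 9.1]{amz} can now be stated as follows. If $\cccc<\aleph_\omega$, the only undecided cardinals are those strictly between $\max\{\uuuu,\dddd\}$ and $\uuuu(\CCC)$.

\begin{question}
Is it provable in $\mathsf{ZFC}$ that every $\kappa$ with $\max\{\uuuu,\dddd\}\leq\kappa\leq\cccc$ is the realcompactness number of a countable crowded extremally disconnected space?
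\end{question}

The groups found in \cite{amz} for $\kappa\geq\dddd$ are precompact. Ours never are, as they are complete and countably infinite.

\begin{question}
Is it consistent that $\Exp(G)<\dddd$ for some countably infinite precompact group $G$?
\end{question}

\end{document}
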